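# Cartesian products in compositions: A short proof of the kernelization lower bound for Ramsey(k)

Claude

*Autonomous unpublished manuscript*

**Abstract**

The problem RAMSEY($k$) asks whether a graph has a clique or an independent set on $k$ vertices. Kratsch (SODA 2012) proved that it has no polynomial kernel unless NP $\subseteq$ coNP/poly. His composition substitutes the input instances for the vertices of a Ramsey graph. This host graph must in addition be covered by cliques and independent sets of the extremal size, and it is found by a co-nondeterministic search that relies on gaps between consecutive Ramsey numbers.

We give a short proof in which any Ramsey graph serves as the host. We write instances of CLIQUE into the rows of a grid and the host graph into each column, as in a Cartesian product. Every clique then lies in one row or one column, and every independent set is small. No cover, gap lemma, local gadget, or co-nondeterministic search is needed. The only result that we use without proof is the NP-hardness of CLIQUE.

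## 1 Introduction

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size is bounded in terms of the parameter. The usual way to show that this bound cannot be polynomial is due to Bodlaender et al. [1] and Fortnow and Santhanam [6]. One *composes* many instances of an NP-hard problem into a single instance that has a small parameter and is **yes** exactly if one of the inputs is. A polynomial kernel would store this disjunction in fewer bits than there are inputs. A counting argument then gives NP $\subseteq$ coNP/poly, and the polynomial hierarchy collapses to its third level [12]. Later work allows the composition to be co-nondeterministic [3], and allows its source and target problems to differ [2].

**The Ramsey problem.** We are concerned with the following problem.

> RAMSEY($k$)
> **Input:** A graph $G$ and an integer $k$.
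> **Parameter:** $k$.
> **Question:** Is there a set of $k$ vertices that is a clique or is independent in $G$?

It is fixed-parameter tractable by Ramsey's theorem [8]. Answering a question of Downey, Kratsch [9] showed that it has no polynomial kernel unless NP $\subseteq$ coNP/poly. This was the first kernelization lower bound to use co-nondeterminism in a composition.

**Our work.** We give a simpler proof of this theorem, both for RAMSEY($k$) and for the refinement version treated in [9]. The proof also excludes polynomial compressions into arbitrary languages. Its problem-specific part consists of Lemma 4 and the proof of Theorem 1, each a few lines long. Lemmas 1 to 3 are standard, and we include their proofs for completeness.

**Techniques and related work.** The disjoint union of $t$ graphs composes their cliques correctly, but it has independent sets of size $t$. Kratsch [9] therefore takes a host graph $H$ with no large clique or independent set, places a gadget containing one instance at each vertex of $H$, and joins two gadgets completely if their host vertices are adjacent. A solution now collects vertices from many instances, and a single **yes**-instance must tip the total over the threshold. Three things are needed to make this work:

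- The inputs must be one vertex short of a solution, which leads to the refinement problem.
- The gadgets must balance cliques against independent sets.
- Every vertex of $H$ must lie in a clique or independent set of the extremal size. This is obtained from a gap between consecutive Ramsey numbers and a co-nondeterministically guessed cover.

Kratsch, Pilipczuk, Rai, and Raman [10] extended the method to induced subgraphs with hereditary properties, and showed how inputs that come with a near-solution can be assumed in general. To our knowledge, the existing proofs for RAMSEY($k$) all use substitution into a host with such a covering property.

We keep Kratsch's idea of arranging the instances along a Ramsey graph, but connect adjacent instances by a *perfect matching* instead of a complete join. The matchings suffice to destroy all large independent sets, and they create no triangle with two vertices in one instance and the third in another. Thus a large clique stays inside one instance, and all three requirements disappear. Finally we add universal vertices, as in the NP-hardness proof of [9], to lift the target size above the independence number.

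The behavior of cliques in Cartesian products is a textbook fact. Adding the edges of a Ramsey graph to a CLIQUE instance in order to remove its independent sets also has a precedent: Eppstein [4] does this, by a different construction, to prove an inapproximability result. Our contribution is the use of the product as a composition.

**Organization.** Section 2 fixes notation and collects two standard facts. Section 3 contains the counting argument of Fortnow and Santhanam. Section 4 describes the product, and Section 5 derives the lower bound. Section 6 closes with some remarks.

## 2 Preliminaries

**Graphs.** Graphs are finite, simple, and undirected, and $[m]=\{1,\dots,m\}$. We write $\omega(G)$ for the clique number and $\alpha(G)$ for the independence number of $G$. The *join* of two graphs is their disjoint union together with all edges between them. Its clique number is the sum of the two clique numbers, and its independence number is the larger of the two independence numbers.

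**Ramsey graphs.** We need only the classical bound of Erdős.

**Lemma 1** ([5])**.** *If $n\ge 3$ and $1\le t\le 2^{n/2}$, then some graph $H$ on $[t]$ has $\omega(H)<n$ and $\alpha(H)<n$.*

*Proof.* In a uniformly random graph on $[t]$, the expected number of $n$-sets that are cliques or independent sets is $2\binom tn 2^{-\binom n2}\le 2^{1+n/2}/n!<1$. □

**Kernels and compressions.** A *polynomial compression* for a parameterized problem consists of a polynomial-time algorithm $K$, a polynomial $p$ with coefficients in $\mathbb N$, and an arbitrary set $B\subseteq\{0,1\}^*$. On every instance $(x,k)$, the algorithm outputs a string of length at most $p(k)$, which lies in $B$ if and only if $(x,k)$ is **yes**. A *polynomial kernelization* is the special case in which the outputs encode instances of the same problem and $B$ is the set of encoded **yes**-instances.

**The clique problem.** The language CLIQUE consists of the binary encodings of pairs $(G,r)$ with $\omega(G)\ge r$, where $G$ is given by its adjacency matrix and $r\in\mathbb N$. It is NP-hard [7]. Padding brings its instances into a common form.

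**Lemma 2.** *Given $n\geq 2$ and a string $x$ of length at most $n$, one can compute in time polynomial in $n$ a graph $G_x$ on $[2n]$ such that $\omega(G_x)\ge n$ if and only if $x\in$ CLIQUE.*

*Proof.* If $x$ encodes a pair $(G,r)$ with $r\le |V(G)|$, then $|V(G)|\le n$. Join $G$ with a clique on $n-r$ vertices, and add isolated vertices until there are $2n$ vertices. For any other $x$, take the edgeless graph. □

## 3 Lower bounds for kernelization

The following lemma is the argument of Fortnow and Santhanam [6], in the form with polynomially many inputs used by Dell and van Melkebeek [3]. Since its conclusion is nonuniform, the composition may use advice.

**Lemma 3** ([6, 3])**.** *Let $L,B\subseteq\{0,1\}^*$, and let $t=t(n)$ be a polynomial with positive integer values. Suppose that for all sufficiently large $n$ there is a map $f_n$ from $(\{0,1\}^n)^t$ to binary strings of length less than $t$ such that*
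$$f_n(x_1,\dots,x_t)\in B\iff x_i\in L\text{ for some }i\in[t].$$
*If $f_n$ is computable in polynomial time from a polynomial-size advice string that depends only on $n$, then $L\in\mathrm{coNP/poly}$.*

*Proof.* Fix a large $n$ and let $N=\{0,1\}^n\setminus L$. Say that $y$ *covers* $x$ if $f_n$ maps some tuple containing $x$ to $y$. A string $y\notin B$ covers only members of $N$.

Let $U\subseteq N$ be nonempty. The map $f_n$ sends $U^t$ to fewer than $2^t$ strings, all outside $B$. Hence some $y\notin B$ has at least $(|U|/2)^t$ preimages in $U^t$. These preimages lie in $C^t$, where $C$ is the set of members of $U$ covered by $y$. Thus $|C|\ge |U|/2$.

Start with $U=N$ and repeatedly remove such a set $C$. This yields a list of at most $n+1$ strings outside $B$ that together cover exactly $N$. Add this list to the advice. To certify $x\notin L$, guess a tuple containing $x$ and check that its image under $f_n$ is on the list. □

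## 4 The product construction

Let $G_1,\dots,G_t$ be graphs on $[m]$, and let $H$ be a graph on $[t]$. Define the graph $X=\mathit{Grid}(H;G_1,\dots,G_t)$ on $[t]\times[m]$ to have exactly the following edges:

- $(i,u)(i,v)$ for every $i\in[t]$ and $uv\in E(G_i)$;
- $(i,u)(j,u)$ for every $u\in[m]$ and $ij\in E(H)$.

Thus the *row* $\{i\}\times[m]$ induces a copy of $G_i$, and each *column* $[t]\times\{u\}$ induces a copy of $H$. If all $G_i$ equal one graph $G$, then $X$ is the Cartesian product of $H$ and $G$.

**Lemma 4.** *The graph $X$ satisfies*
$$\alpha(X)\le m\cdot\alpha(H)\qquad\text{and}\qquad\omega(X)=\max\{\omega(H),\omega(G_1),\dots,\omega(G_t)\}.$$

*Proof.* An independent set has at most $\alpha(H)$ vertices in each of the $m$ columns. For the second claim it suffices to show that every clique lies in a row or in a column. Vertices in different rows can be adjacent only if they share a column. Hence two distinct vertices of one row have no common neighbor outside that row, and a clique containing them lies in that row. Any other clique has its vertices in pairwise different rows, and so lies in one column. □

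## 5 A kernelization lower bound for Ramsey(k)

**Theorem 1.** *Unless NP $\subseteq$ coNP/poly, RAMSEY($k$) has no polynomial compression, and in particular no polynomial kernelization.*

*Proof.* Let $(K,p,B)$ be a polynomial compression. For an input length $n$ put
$$k=2n^2+n\qquad\text{and}\qquad t=p(k)+1.$$
For all sufficiently large $n$ we have $t\le 2^{n/2}$. Lemma 1 then provides a graph $H$ on $[t]$ with $\omega(H),\alpha(H)<n$, which we take as advice.

Given $x_1,\dots,x_t\in\{0,1\}^n$, compute the graphs $G_i=G_{x_i}$ on $[2n]$ from Lemma 2. Let $Z$ be the join of $\mathit{Grid}(H;G_1,\dots,G_t)$ with a clique on $2n^2$ vertices. By Lemma 4,
$$\alpha(Z)\le 2n\cdot\alpha(H)<k\qquad\text{and}\qquad \omega(Z)=2n^2+\max\{\omega(H),\omega(G_1),\dots,\omega(G_t)\}.$$
Since $\omega(H)<n$, the instance $(Z,k)$ is **yes** if and only if $\omega(G_i)\ge n$ for some $i$, that is, if and only if some $x_i$ is in CLIQUE.

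The string $f_n(x_1,\dots,x_t)=K(Z,k)$ has length less than $t$, and given $H$ it is computable in time polynomial in $n$. It lies in $B$ exactly if some $x_i$ is in CLIQUE. By Lemma 3, CLIQUE is in coNP/poly, and hence NP $\subseteq$ coNP/poly. □

Kratsch also proves the lower bound for REFINEMENT RAMSEY($k$), in which the input graph comes with a clique and an independent set of size $k-1$. This follows from Theorem 1 by his padding step, which we verify here.

**Corollary 1.** *Unless NP $\subseteq$ coNP/poly, REFINEMENT RAMSEY($k$) has no polynomial compression, and in particular no polynomial kernelization.*

*Proof.* Let $(G,k)$ be an instance of RAMSEY($k$). We may assume $k\ge2$, as other instances are trivial. Add a disjoint clique on $k-1$ vertices to $G$, and join the result with an independent set on $k$ vertices. The new vertices of the resulting graph $G'$ supply a clique and an independent set of size $k$, and
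$$\omega(G')=\max\{\omega(G)+1,\,k\},\qquad \alpha(G')=\max\{\alpha(G)+1,\,k\}.$$
So $(G',k+1)$ is a refinement instance equivalent to $(G,k)$. A polynomial compression for the refinement problem would therefore give one for RAMSEY($k$). □

## 6 Conclusion

Connecting the instances by matchings reduces the lower bound for RAMSEY($k$) to the existence of Ramsey graphs. That ingredient cannot be avoided: if the diagonal Ramsey numbers were polynomially bounded, then answering **yes** on all graphs above that bound would be a polynomial kernelization. We end with two remarks, neither of which is needed above.

First, the advice $H$ can be removed from the composition. Li [11] gives a constant $c$ and a polynomial-time construction of $t$-vertex graphs with no clique or independent set of size $\log^c t$, for all large $t$. Given $t$ instances of CLIQUE of length at most $s$, use such a graph as $H$ and apply Lemma 2 with $n=\max\{2,s,\lceil\log^c t\rceil\}$. Then $(Z,k)$ is computed deterministically, and $k$ is polynomial in $s+\log t$. This is an ordinary OR-cross-composition in the sense of [2].

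Second, the proof also excludes co-nondeterministic compressions. These output a string in $B$ on every computation path for a **yes**-instance, and a string outside $B$ on some path for a **no**-instance. In Lemma 3, let $y$ cover $x$ if $y$ is the output on some path for some tuple containing $x$. For the counting step, fix for each tuple in $N^t$ one path whose output lies outside $B$. The verifier then guesses the path along with the tuple.
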